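\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\CE}{\mathcal E}
\newcommand{\OX}{\mathrm{OE}(X)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\pagestyle{myheadings} \markright{THE IHARA FORMULA BY COLLECTING LETTERS}

\title{The Ihara formula for infinite weighted graphs\\ by collecting equal letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
A short proof is given of Deitmar's Ihara-Sunada formula for graphs of finite total weight.
The logarithm of the determinant is expanded into words in the unoriented edges, and equal neighboring letters are collected by a geometric series.
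No operator on the oriented edges and no bound on the valency is needed.

\tableofcontents

\section*{Introduction}

The zeta function $Z(u)$ of a finite graph $X$ is an Euler product over the prime cycles without backtracking.
By theorems of Ihara \cite{Iha} and Bass \cite{Bas}, it is given by a determinant indexed by the vertices,
$$
Z(u)^{-1}=(1-u^2)^{|EX|-|VX|}\det(1-uA+u^2Q).
$$
Here $A$ is the adjacency matrix and $Q+1$ is the diagonal matrix of valencies.
Watanabe and Fukumizu \cite{WF} found the corresponding formula for a finite graph with arbitrary weights on its oriented edges.
Deitmar \cite[Theorem 2.10]{Dei} proved it, with a Fredholm determinant, for infinite graphs of bounded valency and finite total weight, and named it the Ihara-Sunada formula.

Several methods of proof are available.
In \cite{Dei}, paths with and without tails are counted by recursions, as in \cite{ST}, and with weights this takes seven lemmas.
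In \cite{FZ}, the finite case is treated by Lyndon words and a sign-reversing involution.
The shortest method known to us is that of \cite{WF}, see also \cite{IM} and \cite[Section 2.1]{FM}.
It carries over to the setting of \cite{Dei} and has two stages.
First, the logarithmic series shows that $Z(u)^{-1}=\det(1-uT)$, where $T$ is Hashimoto's operator \cite{Has} on the oriented edges.
Second, $T$ is written in terms of two incidence operators and an edge flip, the determinant belonging to the flip is split off and evaluated, and the rest is moved to the vertices by the identity $\det(1-RS)=\det(1-SR)$.

In this paper the formula is obtained in one stage, by applying the logarithmic series to the vertex determinant itself.
The point is that a path backtracks exactly when it uses the same \emph{unoriented} edge twice in succession.
The vertex operator has the form $1-\sum_eK_e$, where $K_e+K_e^2+\cdots$ is $u$ times the adjacency operator of the single edge $e$.
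So in the expansion of the logarithm, each run of equal letters adds up to one step of a path without backtracking.
The constant words give the product over the edges, and all other words give the zeta function.
The space of oriented edges, the operators on it, the product rule for determinants and the identity $\det(1-RS)=\det(1-SR)$ are not used, and the bound on the valency never comes up.
The route through $T$ does show at once that $Z(u)^{-1}$ is entire. Here this takes a few more lines.

Collecting runs is an old device.
For commuting variables it is the substitution $x\mapsto x/(1+x)$ which counts Smirnov words, that is, words without equal neighbors \cite[Chapter III]{FS}.
For operators it underlies Watson's multiple scattering series \cite{Wat}, and the splitting of a determinant into one-scatterer factors and a multiple scattering part is familiar in that subject, see \cite{Wir}.
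A different regrouping of a vertex determinant into cycles without backtracking appears in \cite{JCC}.
What we have not seen elsewhere is that Ihara's formula is this device with the unoriented edges as letters.

Sections \ref{sec1} and \ref{sec2} contain the complete proof.
The remaining sections are supplements, in which the other determinant formulas of \cite{Dei} are derived, two of them with a correction.

\section{Weighted graphs and words}\label{sec1}

\begin{definition}
A \emph{graph} $X$ is given by a set $VX$ of vertices and a nonempty set $EX$ of two-element subsets of $VX$, the edges.
The valencies may be unbounded or infinite.
Let $\OX$ be the set of pairs $(x,y)$ with $\{x,y\}\in EX$.
We fix a \emph{weight} $w:\OX\to(0,\infty)$ with
$$
w(X)=\sum_{(x,y)\in\OX}w(x,y)<\infty.
$$
For an edge $e=\{x,y\}$ put $W(e)=w(x,y)w(y,x)$.
\end{definition}

\begin{definition}
A \emph{path} $q=(x_0,\dots,x_n)$ is a sequence of vertices such that each $e_j=\{x_{j-1},x_j\}$ is an edge.
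It has length $l(q)=n\ge1$ and weight $w(q)=\prod_jw(x_{j-1},x_j)$.
If $x_n=x_0$, it is \emph{closed}, and we read indices modulo $n$.
A closed path is \emph{regular} if $x_{j-1}\ne x_{j+1}$ for all $j$ modulo $n$.
A \emph{cycle} is a closed path up to rotation, and a \emph{prime} cycle is one which does not repeat a shorter cycle.
The \emph{Ihara zeta function} is
$$
Z(u)=\prod_{p}\bigl(1-w(p)u^{l(p)}\bigr)^{-1},
$$
where $p$ ranges over the regular prime cycles.
\end{definition}

\begin{definition}
A \emph{word} of length $l(v)=n\ge1$ is any sequence $v=e_1\cdots e_n$ of elements of $EX$, again with indices modulo $n$.
A position $j$ is a \emph{break} if $e_j\ne e_{j-1}$.
The word is \emph{regular} if every position is a break.
Thus a closed path is regular if and only if its word of edges is regular.
For any family of operators $(S_e)_{e\in EX}$ we write $S_v=S_{e_n}\cdots S_{e_1}$.
\end{definition}

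For $e=\{x,y\}$ define the operator $A_e$ on $\ell^2(VX)$ by
$$
A_ex=w(x,y)y,\qquad A_ey=w(y,x)x,\qquad A_ez=0\quad\text{for }z\notin e.
$$
It is a $2\times2$ matrix with eigenvalues $\pm\sqrt{W(e)}$, extended by zero.
The trace norms satisfy $\sum_e\|A_e\|_1=w(X)$.

\begin{lemma}\label{euler}
For $|u|<1/w(X)$ the product $Z(u)$ converges absolutely, and
$$
\log Z(u)=\sum_{q\ \mathrm{regular\ closed}}\frac{w(q)u^{l(q)}}{l(q)}
=\sum_{v\ \mathrm{regular}}\frac{u^{l(v)}\tr A_v}{l(v)}.
$$
\end{lemma}

\begin{proof}
The paths of length $n$ have total weight at most $w(X)^n$, so the first sum converges absolutely.
The $m$-th power of a prime cycle $p$ consists of $l(p)$ closed paths.
Hence this sum equals $\sum_p\sum_{m\ge1}(w(p)u^{l(p)})^m/m=\log Z(u)$.
The second equality holds because $\tr A_v$, computed in the basis of vertices, is the total weight of the closed paths with word $v$.
\end{proof}

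The Fredholm determinant of a trace class operator $S$ is $\det(1-S)=\sum_{k\ge0}(-1)^k\tr\bigwedge^kS$.
It is a holomorphic function of $S$ in the trace norm, and
\begin{equation}\label{log}
\det(1-S)=\exp\Bigl(-\sum_{n\ge1}\frac{\tr S^n}n\Bigr)\qquad\text{if }\|S\|_1<1,
\end{equation}
see \cite[Chapters 3 and 5]{Sim}.
If $P$ has rank one, then $\bigwedge^k(S+cP)$ is affine in $c\in\C$, since $P\xi\wedge P\eta=0$ for all vectors $\xi,\eta$.
So $\det(1-S-cP)$ is affine in $c$ as well.

\section{The Ihara-Sunada formula}\label{sec2}

\begin{lemma}\label{runs}
Let $(K_e)_{e\in EX}$ be operators with $\sum_e\|K_e\|_1<1$, and let $S_e=K_e+K_e^2+\cdots$. Then
$$
\det\Bigl(1-\sum_eK_e\Bigr)=\exp\Bigl(-\sum_{v\ \mathrm{regular}}\frac{\tr S_v}{l(v)}\Bigr)\prod_e\det(1-K_e).
$$
\end{lemma}

\begin{proof}
By \eqref{log}, the left side is $\exp\bigl(-\sum_v\tr K_v/l(v)\bigr)$, where the sum is over all words and converges absolutely.
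The words without a break are the constant ones, and by \eqref{log} they contribute the factor $\prod_e\det(1-K_e)$.

Now consider the words of length $n$ with exactly $k\ge1$ breaks.
Rotation does not change $\tr K_v$, so the sum over those with a break at position $j$ is the same for every $j$.
Adding these $n$ sums counts each word $k$ times. Hence, among these words,
\begin{equation}\label{rot}
\frac1n\sum_{v}\tr K_v=\frac1k\sum_{v\text{ with a break at }1}\tr K_v.
\end{equation}
A word with $k$ breaks, one of them at position $1$, is uniquely of the form $e_1^{m_1}\cdots e_k^{m_k}$, with a regular word $e_1\cdots e_k$ and arbitrary $m_1,\dots,m_k\ge1$.
Summation over the exponents turns $K_{e_k}^{m_k}\cdots K_{e_1}^{m_1}$ into $S_{e_k}\cdots S_{e_1}$.
\end{proof}

In view of Lemma \ref{euler}, we choose $K_e$ so that $S_e=uA_e$.

\begin{definition}
For $u$ in $\Omega=\C\setminus\{\pm1/\sqrt{W(e)}:e\in EX\}$ let
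$$
K_e(u)=uA_e(1+uA_e)^{-1},\qquad K(u)=\sum_eK_e(u).
$$
\end{definition}

The Neumann series gives
\begin{equation}\label{bound}
\|K_e(u)\|_1\le2|u|\,\|A_e\|_1\qquad\text{if }|u|\,\|A_e\|_1\le\tfrac12.
\end{equation}
On any disc this applies to all but finitely many $e$, so $K$ is holomorphic on $\Omega$ in the trace norm.

In \cite{Dei} the valency is bounded, and the same operator is written with the maps
$$
\sigma x=\sum_{y:\,\{x,y\}\in EX}w(x,y)\,(x,y),\qquad \tau(x,y)=y,\qquad J(x,y)=w(y,x)\,(y,x).
$$
To compare the notations, note that $\tau J=A_e\tau$ on the span of the two orientations of $e=\{x,y\}$, and that $\tau$ sends $w(x,y)\,(x,y)$ to $A_ex$. Therefore
\begin{equation}\label{notation}
K(u)=u\tau(1+uJ)^{-1}\sigma.
\end{equation}

\begin{theorem}[Ihara-Sunada formula]\label{main}
For every graph of finite total weight, $Z(u)^{-1}$ extends to an entire function, and on $\Omega$ one has
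$$
Z(u)^{-1}=\det\bigl(1-K(u)\bigr)\prod_{e\in EX}\bigl(1-u^2W(e)\bigr).
$$
The product over the edges is an entire function whose zeros are the points $\pm1/\sqrt{W(e)}$.
\end{theorem}

\begin{proof}
The last assertion holds because $\sum_eW(e)\le w(X)^2<\infty$.
Let $|u|<1/(2w(X))$, so that $\sum_e\|K_e\|_1<1$ by \eqref{bound}.
Since $1-K_e=(1+uA_e)^{-1}$, we have
$$
S_e=uA_e,\qquad\det(1-K_e)=\bigl(1-u^2W(e)\bigr)^{-1}.
$$
Lemmas \ref{runs} and \ref{euler} now give the formula for these $u$.

It remains to show that the right side extends holomorphically to every disc $|u|<R$.
Let $F$ be the finite set of edges with $W(e)>R^{-2}$. Then $H=\sum_{e\notin F}K_e$ is holomorphic on the disc.
List the numbers $\pm\sqrt{W(e)}$, $e\in F$, with repetitions, as $\lambda_1,\dots,\lambda_r$.
Diagonalizing each $A_e$, we get constant operators $P_j$ of rank one with
$$
K(u)=H(u)+\sum_{j=1}^r\frac{u\lambda_j}{1+u\lambda_j}P_j.
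$$
The determinant is affine in the coefficient of each $P_j$. Interpolating between the values $0$ and $1$ of these coefficients yields
$$
\det\bigl(1-K(u)\bigr)\prod_{j=1}^r(1+u\lambda_j)
=\sum_{I\subset\{1,\dots,r\}}\det\Bigl(1-H(u)-\sum_{j\in I}P_j\Bigr)\prod_{j\in I}u\lambda_j.
$$
This is holomorphic on the disc, and $\prod_j(1+u\lambda_j)=\prod_{e\in F}(1-u^2W(e))$.
\end{proof}

{\bf Remark.}
If $X$ is finite and $w=1$, then $K_e=(uA_e-u^2A_e^2)/(1-u^2)$.
As $\sum_eA_e=A$ and $\sum_eA_e^2=Q+1$, one finds
$$
1-K(u)=\frac{1-uA+u^2Q}{1-u^2},
$$
and the theorem becomes the formula quoted in the introduction.

\section{The Bass-Ihara formula}

For completeness we add the two formulas whose statements involve the space $\ell^2(\OX)$, namely \cite[Theorems 1.6 and 3.1]{Dei}.
The arguments in this section are the standard ones.
Assume that all valencies are at most $M$.
Then $\tau$ is bounded, while $\sigma$ and $J$ are of trace class, because the norms of their columns are summable.
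Put
$$
T=\sigma\tau-J,\qquad A=\tau\sigma,\qquad B_2=\tau J\sigma.
$$
These operators are of trace class, too.

\begin{theorem}[Hashimoto and Bass-Ihara formulas]
For all $u\in\C$,
$$
Z(u)^{-1}=\det(1-uT)=\det\left[1+u\mat{uB_2-A}{u\tau J^2}{\sigma}{J}\right].
$$
\end{theorem}

\begin{proof}
All three functions are entire, so we may take $u$ small.
We have $T(x,y)=\sum_zw(y,z)\,(y,z)$, summed over the neighbors $z\ne x$ of $y$.
So $\tr T^n$ is the total weight of the regular closed paths of length $n$, and the first equality follows from \eqref{log} and Lemma \ref{euler}.

By \eqref{notation} and the identity $(1+uJ)^{-1}=1-uJ+u^2J^2(1+uJ)^{-1}$, the operator in square brackets is
$$
\mat{1}{u^2\tau J^2(1+uJ)^{-1}}{0}{1}\mat{1-K(u)}{0}{u\sigma}{1+uJ}.
$$
The Fredholm determinant is multiplicative \cite[Chapter 3]{Sim}, so this product has determinant $\det(1-K(u))\det(1+uJ)$.
Finally, $1+uJ$ is a direct sum of $2\times2$ blocks with determinants $1-u^2W(e)$, and Theorem \ref{main} applies.
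\end{proof}

{\bf Remark.}
The statement of \cite[Theorem 3.1]{Dei} has $u\tau J$ as its upper right entry.
This is a misprint, as the proof given there also produces $u\tau J^2$.

\section{Local systems}

A hermitian local system of rank $d$ consists of a $d$-dimensional Hilbert space $V_x$ for each vertex and unitary maps $U_{x,y}=U_{y,x}^{-1}:V_x\to V_y$ for $(x,y)\in\OX$.
Write $U_q$ for the composition of these maps along a path $q$, and let
$$
L(u)=\prod_p\det\bigl(1-w(p)u^{l(p)}U_p\bigr)^{-1},
$$
with $p$ ranging over the regular prime cycles.
For $e=\{x,y\}$, let $A_e$ now act on the Hilbert sum of the spaces $V_z$, as $w(x,y)U_{x,y}$ on $V_x$, as $w(y,x)U_{y,x}$ on $V_y$, and as zero elsewhere.
Define $K(u)$ from these operators as before.

\begin{theorem}
The product $L(u)$ converges for small $u$. Its reciprocal extends to an entire function, which on $\Omega$ is given by
$$
L(u)^{-1}=\det\bigl(1-K(u)\bigr)\prod_{e\in EX}\bigl(1-u^2W(e)\bigr)^d.
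$$
\end{theorem}

\begin{proof}
Expanding the logarithm of each Euler factor, one gets Lemma \ref{euler} for $L$, with $w(q)\tr U_q$ in place of $w(q)$.
On $V_x\oplus V_y$ the operator $A_e$ has square $W(e)$ and trace zero.
So it is diagonalizable, and each of the eigenvalues $\pm\sqrt{W(e)}$ occurs $d$ times.
Hence $\det(1-K_e)=(1-u^2W(e))^{-d}$.
Moreover $\sum_e\|A_e\|_1=d\,w(X)$.
The proof of Theorem \ref{main} now applies, starting from $|u|<1/(2d\,w(X))$ and listing each eigenvalue $d$ times among the $\lambda_j$.
\end{proof}

\section{Partial backtracking}

Fix a subset $\CE\subset\OX$, and let $\overline\CE$ be its image in $EX$.
Following \cite{Dei}, call a path \emph{$\CE$-regular} if it turns back only directly after a step which lies in $\CE$.
An \emph{$\CE$-cycle} is a cycle all of whose paths are $\CE$-regular, and $Z_\CE(u)$ is the Euler product over the prime $\CE$-cycles.

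Define $S_e$ on $\ell^2(VX)$ by $S_ez=\sum_qw(q)u^{l(q)}z_q$, where $q$ ranges over the $\CE$-regular paths which start at $z$ and use only the edge $e$, and $z_q$ is the endpoint of $q$.
Define $K_{\CE,e}$ by $1-K_{\CE,e}=(1+S_e)^{-1}$, and put $K_\CE=\sum_eK_{\CE,e}$.
For $e\notin\overline\CE$ we have $K_{\CE,e}=K_e$.
For $e=\{x,y\}\in\overline\CE$ put $a=uw(x,y)$ and $b=uw(y,x)$. In the basis $x,y$ one finds
$$
\begin{array}{c|c|c|c}
\text{orientations in }\CE&1+S_e&K_{\CE,e}&\det(1-K_{\CE,e})\\ \hline
(x,y)\text{ only}&\mat{1+ab}{b}{a}{1}&\mat{0}{b}{a}{-ab}&1\\[3ex]
\text{both}&\dfrac1{1-ab}\mat{1}{b}{a}{1}&\mat{0}{b}{a}{0}&1-ab
\end{array}
$$
In both cases $K_{\CE,e}$ is a polynomial in $u$ and satisfies \eqref{bound}.
The operator $1-K_\CE(u)$ is the one denoted $B_\CE(-u)$ in \cite{Dei}.

\begin{theorem}
The product $Z_\CE(u)$ converges for small $u$. Its reciprocal extends to an entire function, which on $\Omega$ is given by
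$$
Z_\CE(u)^{-1}=\det\bigl(1-K_\CE(u)\bigr)\prod_{e\notin\overline\CE}\bigl(1-u^2W(e)\bigr).
$$
\end{theorem}

\begin{proof}
Let $u$ be small, and let $v=e_1\cdots e_k$ be a regular word.
A path can turn back only inside a run of equal edges.
So $\tr S_v$ is the sum of $w(q)u^{l(q)}$ over the closed paths $q$ which belong to $\CE$-cycles and have a word of the form $e_1^{m_1}\cdots e_k^{m_k}$.
The count \eqref{rot}, applied to closed paths, then shows that $\sum_{v\text{ regular}}\tr S_v/l(v)$ is the sum of $w(q)u^{l(q)}/l(q)$ over all paths of $\CE$-cycles which use at least two edges.
As in Lemma \ref{euler}, this sum converges to the logarithm of the corresponding part of the Euler product.

The remaining prime $\CE$-cycles are the cycles $(x,y,x)$, one for each edge $e$ with both orientations in $\CE$.
Their Euler factors are $\det(1-K_{\CE,e})^{-1}$.
Lemma \ref{runs} and the table now give the formula for small $u$.
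The continuation is obtained as in Theorem \ref{main}, with the edges of $\overline\CE$ left out of $F$.
\end{proof}

{\bf Remark.}
In \cite[Theorem 5.5]{Dei} there is an additional factor $\exp(-\alpha u^2)$, where $\alpha>0$ as soon as some edge has exactly one orientation in $\CE$.
This factor has to be dropped.
If $X$ consists of one such edge, there are no $\CE$-cycles, and both $Z_\CE(u)$ and $\det B_\CE(-u)$ are equal to $1$.

\end{document}
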